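\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rr}{\mathbf{r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states via a maximum principle]{Equilibrium states of self-similar groupoid actions on higher-rank graphs via a maximum principle}
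\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Afsar, Brownlowe, Ramagge and Whittaker on finite-state self-similar groupoid actions on strongly connected finite $k$-graphs: the KMS states of the Cuntz--Pimsner algebra correspond to the states of the $C^*$-algebra of the periodicity group. The central unitaries in the theorem are obtained from a uniqueness property, and the formula for the KMS states from a maximum principle on a finite set. We show that the invariance hypothesis on the Perron--Frobenius eigenvector always holds. We also give a brief proof of the companion result for the Nica--Toeplitz algebra at large inverse temperatures.
\end{abstract}

\maketitle

\section{Introduction}

Self-similar groups such as the Grigorchuk group \cite{Gr} entered operator algebras through Nekrashevych's Cuntz--Pimsner algebras \cite{Nek}. Laca, Raeburn, Ramagge and Whittaker computed the equilibrium states of these algebras in \cite{LRRW1}. Self-similarity was then extended to group actions on directed graphs \cite{EP} and to groupoid actions on directed graphs \cite{LRRW2}.

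In higher rank, periodicity in the path space produces additional equilibrium states. An Huef, Laca, Raeburn and Sims \cite{aHLRS2} showed that the KMS states of the algebra of a strongly connected finite $k$-graph correspond to the states of the $C^*$-algebra of a subgroup of $\Z^k$. Li and Yang \cite{LY} extended this to pseudo free self-similar group actions. Afsar, Brownlowe, Ramagge and Whittaker \cite{ABRW} removed pseudo freeness and allowed a groupoid $G$ to act on the $k$-graph $\Lambda$. Their main result \cite[Theorems~14.1 and~14.2]{ABRW} concerns finite-state actions. It identifies the KMS$_1$-states of the Cuntz--Pimsner algebra $\OO(G,\Lambda)$ with the states of $C^*(\Per(G,\Lambda))$, by restriction along a central representation $V$ of the periodicity group $\Per(G,\Lambda)$. In particular, the KMS$_1$-state is unique exactly when $\Lambda$ is $G$-aperiodic. (Result numbers in \cite{ABRW}, and our comments on its statements, refer to the arXiv version.)

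The only proof we know in this generality is the one in \cite[Sections~9--14]{ABRW}, and it has three substantial parts. The first develops identities for two families of maps $\theta_{p,q}$ and $h_{p,q}$, and uses them to compute with $V$. The second proves two exponential decay estimates for the Perron--Frobenius measure $M$, and uses them to evaluate both $M$ and an arbitrary KMS state. The third checks, case by case, that a candidate state is KMS. We replace each part by a short argument.

For the first, we observe that a sum of spanning elements of a given degree which acts contractively on $\ell^2(\Lambda^\infty)$ is determined by that action (Lemma~\ref{lem:rigid}). We define $V_n$ to be the sum of degree $n$ that acts as the identity. The group law and centrality then need no computation. For the second, we note that the KMS condition makes a state a harmonic function of the triples $(\lambda,g,\mu)$ that index the spanning elements. The finite-state condition reduces matters to finitely many triples, so a maximum principle applies (Lemma~\ref{lem:max}). It treats all degrees at once, periodic or not, and it needs no estimates. For the third, we use the fact that a partial bijection $w$ carries the fixed points of $w'w$ onto those of $ww'$ (Proposition~\ref{prop:exist}). Along the way we find that the Perron--Frobenius eigenvector is always $G$-invariant (Lemma~\ref{lem:invariant}), so this hypothesis of \cite{ABRW} can be dropped. The outcome is Theorems~\ref{thm:main} and~\ref{thm:unique}, together with the explicit formula of Theorem~\ref{thm:formula}.

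Much of our outline is borrowed. The use of central unitaries, the state obtained by integrating vector states against $M$, and the final Krein--Milman argument all come from \cite{aHLRS2}. Cycline triples, their relation to periodicity, and the case of Lemma~\ref{lem:rigid} involving single cycline triples come from \cite[Sections~3 and~4]{LY}. Our check of the KMS condition is an elementary form of Renault's argument for quasi-invariant measures \cite[Section~II.5]{Ren}. The maximum principle is the familiar one for absorbing Markov chains \cite{DS}. In rank one, recursions for the values of the KMS state appear in \cite{LRRW1}, and Claramunt and Sims \cite{CS} characterise the corresponding trace as a fixed point.

There is also a groupoid approach to such results, through Neshveyev's theorem \cite{N}; see \cite{Chr} for $k$-graphs and \cite{NS} for non-Hausdorff groupoids. For self-similar groups, Yoshida \cite{Y} and Miller and Scarparo \cite{MS} deduce uniqueness theorems from the fact that fixed-point sets have boundaries of measure zero. We need neither a groupoid model nor this fact, which instead comes out as a consequence (Remark~\ref{rem:null}).

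For completeness, Section~\ref{sec:toeplitz} proves the other principal result of \cite{ABRW}, which describes the KMS states of the Nica--Toeplitz algebra at large inverse temperatures. There we use the known method of inducing traces through the Fock module \cite{LN,ALN,Kak}, written out directly, and we correct a normalisation in the statement. The later sections do not depend on Section~\ref{sec:toeplitz}. Apart from standard facts about $k$-graphs, $C^*$-algebras and measures, the only outside input to our proofs is Perron--Frobenius theory.

\section{Preliminaries}

\subsection{$k$-graphs}
Throughout, $\Lambda$ is a $k$-graph \cite{KP} with range, source and degree maps $r,s,d$. We assume that it is finite and has no sources, so that $v\Lambda^p$ is finite and nonempty for all $v\in\Lambda^0$ and $p\in\N^k$. It is \emph{strongly connected} if $v\Lambda v'\neq\emptyset$ for all vertices $v,v'$. (Under the usual convention that there are edges of every degree $e_i$, strong connectivity already rules out sources, and it also gives $\Lambda^pv\ne\emptyset$ for all $p$ and $v$ \cite[Lemma~2.1]{aHLRS2}.) Put
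\[
\Lambda^{\min}(\lambda,\mu):=\{(\eta,\zeta):\lambda\eta=\mu\zeta\in\Lambda^{d(\lambda)\vee d(\mu)}\}.
\]
The matrices $B_i(v,v'):=|v\Lambda^{e_i}v'|$ commute, and $B^p:=\prod_iB_i^{p_i}$ has entries $|v\Lambda^pv'|$. We write $\rho(B_i)$ for the spectral radius of $B_i$.

Let $N:=(1,\dots,1)\in\N^k$. The infinite-path space $\Lambda^\infty$ is the inverse limit of the finite sets $\Lambda^{lN}$, $l\in\N$. The nonempty compact open sets $Z(\lambda):=\lambda\Lambda^\infty$ form a basis for its topology. The shift $\sigma^p$ deletes the initial segment $x(0,p)$ from $x\in\Lambda^\infty$.

\subsection{Self-similar actions}
Let $G$ be a discrete groupoid with unit space $\Lambda^0$. Suppose that $G$ acts faithfully on $\Lambda$, with each $g$ acting as a degree-preserving bijection $\lambda\mapsto g\cdot\lambda$ of $\dom(g)\Lambda$ onto $\cod(g)\Lambda$. We call $(G,\Lambda)$ a \emph{self-similar groupoid action} if for each $g\in G$ and $\lambda\in\dom(g)\Lambda$ there is $g|_\lambda\in G$ with
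\[
g\cdot(\lambda\mu)=(g\cdot\lambda)(g|_\lambda\cdot\mu)\quad\text{for all }\mu\in s(\lambda)\Lambda.
\]
(In \cite{ABRW} this is required for edges $\lambda$, which is equivalent by iteration.) Then $g|_\lambda$ has domain $s(\lambda)$ and codomain $s(g\cdot\lambda)$. It is unique by faithfulness, and uniqueness gives
\begin{equation}\label{eq:cocycle}
g|_{\dom(g)}=g,\quad r(\lambda)|_\lambda=s(\lambda),\quad g|_{\lambda\mu}=(g|_\lambda)|_\mu,\quad (gh)|_\lambda=g|_{h\cdot\lambda}\,h|_\lambda .
\end{equation}
The formula $(g\cdot x)(0,p):=g\cdot x(0,p)$ defines an action on $\Lambda^\infty$, which is faithful because there are no sources. The action is \emph{finite-state} if $\{g|_\lambda:\lambda\in\dom(g)\Lambda\}$ is finite for each $g\in G$.

\subsection{The $C^*$-algebras}
The \emph{Nica--Toeplitz algebra} $\TT(G,\Lambda)$ is the universal unital $C^*$-algebra generated by elements $u_g$ ($g\in G$) and $t_\lambda$ ($\lambda\in\Lambda$) subject to
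\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
\item\label{R1} $u_g^*=u_{g^{-1}}$, $u_gu_h=\delta_{\dom(g),\cod(h)}u_{gh}$, $\sum_{v\in\Lambda^0}u_v=1$, and $t_v=u_v$ for $v\in\Lambda^0$;
\item\label{R2} $t_\lambda t_\mu=t_{\lambda\mu}$ if $s(\lambda)=r(\mu)$, and $t_\lambda^*t_\mu=\sum_{(\eta,\zeta)\in\Lambda^{\min}(\lambda,\mu)}t_\eta t_\zeta^*$ for all $\lambda,\mu$;
\item\label{R3} $u_gt_\lambda=\delta_{\dom(g),r(\lambda)}\,t_{g\cdot\lambda}u_{g|_\lambda}$.
\end{enumerate}
Applying \eqref{R3} to $g^{-1}$ and $g\cdot\lambda$ and taking adjoints gives
\begin{equation}\label{eq:adj}
t_{g\cdot\lambda}^*u_g=u_{g|_\lambda}t_\lambda^*\quad\text{for }\lambda\in\dom(g)\Lambda.
\end{equation}
By \eqref{R2}, the elements $Q_p:=\sum_{\lambda\in\Lambda^p}t_\lambda t_\lambda^*$ are projections with $Q_pQ_q=Q_{p\vee q}$. The \emph{Cuntz--Pimsner algebra} $\OO(G,\Lambda)$ is the quotient in which every $Q_p$ equals $1$. We use the same names for the generators of both algebras.

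A \emph{triple} is an element $w=(\lambda,g,\mu)$ of $\Lambda\times G\times\Lambda$ with $s(\lambda)=\cod(g)$ and $s(\mu)=\dom(g)$. We write
\[
[w]:=t_\lambda u_gt_\mu^*,\qquad d(w):=d(\lambda)-d(\mu)\in\Z^k .
\]
Let $\Sigma_n$ be the set of finite sums $[w_1]+\dots+[w_j]$ with every $d(w_i)=n$; repetitions and the empty sum are allowed. Using \eqref{R2}, \eqref{R3} and \eqref{eq:adj} to reorder a product shows that
\begin{equation}\label{eq:graded}
\Sigma_m\Sigma_n\subseteq\Sigma_{m+n},\qquad \Sigma_n^*=\Sigma_{-n},\qquad 1\in\Sigma_0 .
\end{equation}
So the $[w]$ span a dense $*$-subalgebra. For $\nu\in s(\mu)\Lambda$, the \emph{refinement} $w\nu:=(\lambda(g\cdot\nu),g|_\nu,\mu\nu)$ is a triple with the same degree as $w$. In $\OO(G,\Lambda)$ we have
\begin{equation}\label{eq:refine}
[w]=t_\lambda u_gQ_pt_\mu^*=\sum_{\nu\in s(\mu)\Lambda^p}[w\nu]\quad\text{for all }p\in\N^k.
\end{equation}

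Let $C^*(G)$ be the full $C^*$-algebra of $G$. Its generators $i_g$ are universal for the first three relations in \eqref{R1}, so there is a homomorphism $\iota:C^*(G)\to\TT(G,\Lambda)$ with $\iota(i_g)=u_g$. The \emph{Fock module} is the right Hilbert $C^*(G)$-module $\bigoplus_{p\in\N^k}X_p$, where $X_p:=\bigoplus_{\nu\in\Lambda^p}\delta_\nu\otimes i_{s(\nu)}C^*(G)$. By \eqref{eq:cocycle} and the factorisation property, $\TT(G,\Lambda)$ acts on it by
\begin{equation}\label{eq:fock}
t_\lambda(\delta_\nu\otimes a)=\delta_{\lambda\nu}\otimes a,\qquad u_g(\delta_\nu\otimes a)=\delta_{g\cdot\nu}\otimes i_{g|_\nu}a,
\end{equation}
where the right-hand sides are zero when undefined.

\begin{remark}
In \cite{ABRW} the two algebras are defined as the Nica--Toeplitz and Cuntz--Pimsner algebras \cite{F} of the product system $(X_p)_{p\in\N^k}$, whose multiplication is $(\delta_\lambda\otimes i_g)\xi=t_\lambda u_g\xi$. To see that the definitions agree, note that the formula $\psi(\delta_\lambda\otimes i_g)=t_\lambda u_g$ matches unital Toeplitz representations $\psi$ with families satisfying \eqref{R1}--\eqref{R3}, except that the second half of \eqref{R2} is imposed only when $d(\lambda)=d(\mu)$. The identity operator on $X_p$ is compact, and the induced representation $\psi^{(p)}$ of the compact operators satisfies $\psi^{(p)}(1)=Q_p$ and $\psi^{(p)}(S)Q_q=\psi^{(q)}(S\otimes1)$ for $q\geq p$. Hence Nica covariance is equivalent to the relations $Q_pQ_q=Q_{p\vee q}$. These give $t_\lambda^*t_\mu=t_\lambda^*Q_{d(\lambda)\vee d(\mu)}t_\mu$, which is the rest of \eqref{R2}. Cuntz--Pimsner covariance says that every $Q_p$ is $1$.
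\end{remark}

\subsection{KMS states}
Both algebras carry a gauge action of $\T^k$ with $\gamma_z([w])=z^{d(w)}[w]$. A vector $\rr=(r_1,\dots,r_k)\in\R^k$ gives the dynamics $\alpha^{\rr}_t:=\gamma_{e^{it\rr}}$, for which each $[w]$ is analytic. Thus a state $\phi$ is a \emph{KMS$_\beta$-state} for $\alpha^\rr$ exactly when
\begin{equation}\label{eq:KMS}
\phi([w]\,a)=e^{-\beta\rr\cdot d(w)}\phi(a\,[w])\quad\text{for all triples $w$ and all $a$.}
\end{equation}
For a positive functional $\phi$ it is enough to check \eqref{eq:KMS} when $[w]$ is some $u_g$ or $t_\lambda$, because the condition then passes to adjoints and products.

\section{KMS states of $\TT(G,\Lambda)$ above the critical inverse temperature}\label{sec:toeplitz}

In this section the action need not be finite-state and $\Lambda$ need not be strongly connected. The following is \cite[Theorem~8.1]{ABRW}, with the adjustment explained in Remark~\ref{rem:affine}.

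\begin{thm}\label{thm:toeplitz}
Let $(G,\Lambda)$ be a self-similar groupoid action, and suppose that $\beta r_i>\ln\rho(B_i)$ for $1\le i\le k$.
\begin{enumerate}
\item\label{T1} For each tracial state $\tau$ of $C^*(G)$, the sum $Z(\beta,\tau):=\sum_{\nu\in\Lambda}e^{-\beta\rr\cdot d(\nu)}\tau(i_{s(\nu)})$ is finite and positive, and $(\TT(G,\Lambda),\alpha^\rr)$ has a KMS$_\beta$-state $\phi_\tau$ with
\[
\phi_\tau(t_\lambda u_gt_\mu^*)=\frac{\delta_{\lambda,\mu}}{Z(\beta,\tau)}\sum_{\xi\in s(\mu)\Lambda,\ g\cdot\xi=\xi}e^{-\beta\rr\cdot d(\mu\xi)}\tau(i_{g|_\xi}).
\]
\item\label{T2} The map $\tau\mapsto\phi_\tau$ is a homeomorphism of the tracial states of $C^*(G)$ onto the KMS$_\beta$-states.
\item\label{T3} There is a positive invertible central $c\in C^*(G)$ with $Z(\beta,\tau)=\tau(c)$ for all $\tau$. With $\tau_c:=\tau(c^{-1}\,\cdot\,)/\tau(c^{-1})$, the map $\tau\mapsto\phi_{\tau_c}$ is an affine homeomorphism between the same two simplices.
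\end{enumerate}
\end{thm}

\begin{remark}\label{rem:affine}
In \cite{ABRW} the map $\tau\mapsto\phi_\tau$ is itself said to be affine. This holds when $Z(\beta,\tau)$ does not depend on $\tau$, but not in general. For example, take $G=\Lambda^0$, $\rr=1$, and the $1$-graph consisting of one loop at $v$ and two loops at $v'$. The two characters $\tau,\tau'$ of $C^*(G)=\C^2$ give $Z=(1-e^{-\beta})^{-1}$ and $Z'=(1-2e^{-\beta})^{-1}$. We have $\phi_\tau(t_v)=1$ and $\phi_{\tau'}(t_v)=0$, but $\phi_{(\tau+\tau')/2}(t_v)=Z/(Z+Z')\neq1/2$. Part~\eqref{T3} supplies the affine isomorphism.
\end{remark}

The proof uses two maps. Let $\Omega:=\sum_{v\in\Lambda^0}\delta_v\otimes i_v$ be the vacuum vector in the Fock module, and define a positive map $E:\TT(G,\Lambda)\to C^*(G)$ by $E(a):=\langle\Omega,a\Omega\rangle$. By \eqref{eq:fock}, $E$ is a $C^*(G)$-bimodule map with $E\circ\iota=\operatorname{id}$, and $E(t_\lambda a)=0=E(at_\lambda^*)$ whenever $d(\lambda)\neq0$.

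Next, write $\kappa^p:=e^{-\beta\rr\cdot p}$, and define completely positive maps on $\TT(G,\Lambda)$ by $F_i(a):=\kappa^{e_i}\sum_{\lambda\in\Lambda^{e_i}}t_\lambda^*at_\lambda$. They commute by the factorisation property, and for $p\ne0$ the map $F^p:=\prod_iF_i^{p_i}$ is $a\mapsto\kappa^p\sum_{\lambda\in\Lambda^p}t_\lambda^*at_\lambda$. In terms of the maximum column sum norm on matrices,
\[
\|F^p\|=\|F^p(1)\|\le\kappa^p\|B^p\|\le\prod_{i=1}^ke^{-\beta r_ip_i}\|B_i^{p_i}\|.
\]
By the spectral radius formula, $R:=\sum_{p\in\N^k}F^p$ therefore converges in norm, and its inverse is $\prod_i(\operatorname{id}-F_i)$.

\begin{lemma}\label{lem:cone}
The map $\Psi:\tau\mapsto\tau\circ E\circ R$ is a bijection of the positive tracial functionals on $C^*(G)$ onto the positive functionals on $\TT(G,\Lambda)$ that satisfy \eqref{eq:KMS}.
\end{lemma}

\begin{proof}
The map is injective because $E\circ R$ is surjective. Let $\tau$ be a positive trace, and put $\omega:=\tau\circ E$ and $\phi:=\Psi(\tau)$. Then $\omega(u_ga)=\omega(au_g)$ for all $g$ and $a$. In particular $\omega(a)=\sum_v\omega(t_vat_v)$, and so
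\begin{equation}\label{eq:induced}
\phi(a)=\sum_{\nu\in\Lambda}\kappa^{d(\nu)}\omega(t_\nu^*at_\nu).
\end{equation}
By \eqref{R2} and the vanishing property of $E$, we have $\omega(t_\nu^*t_\lambda b)=0$ for all $b$ unless $\nu=\lambda\zeta$ for some $\zeta$. Hence
\[
\phi(t_\lambda a)=\sum_{\zeta\in s(\lambda)\Lambda}\kappa^{d(\lambda\zeta)}\omega(t_\zeta^*at_\lambda t_\zeta)=\kappa^{d(\lambda)}\phi(at_\lambda).
\]
In the sum for $\phi(u_ga)$ only the paths $\nu=g\cdot\eta$ with $\eta\in\dom(g)\Lambda$ contribute. So \eqref{eq:adj} and \eqref{R3} give
\[
\phi(u_ga)=\sum_\eta\kappa^{d(\eta)}\omega(u_{g|_\eta}t_\eta^*at_{g\cdot\eta})=\sum_\eta\kappa^{d(\eta)}\omega(t_\eta^*at_{g\cdot\eta}u_{g|_\eta})=\phi(au_g).
\]
Thus $\phi$ satisfies \eqref{eq:KMS}.

Conversely, suppose that $\phi$ is positive and satisfies \eqref{eq:KMS}. As in \cite{aHLRS1,ABRW}, consider the projection
\[
P:=\prod_{i=1}^k(1-Q_{e_i})=\sum_{0\le p\le N}(-1)^{p_1+\dots+p_k}Q_p .
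\]
It commutes with each $u_g$ by \eqref{R3} and \eqref{eq:adj}, and $Pt_\lambda=0$ when $d(\lambda)\ne0$. By \eqref{eq:KMS} we have $\phi(Pa)=\phi(PaP)$. It follows that $\tau:=\phi(P\iota(\,\cdot\,))$ is a positive trace, and that $\phi(Pa)=\tau(E(a))$ for $a=[w]$, hence for all $a$. On the other hand, \eqref{eq:KMS} gives $\phi(Q_pa)=\phi(F^p(a))$, so $\phi(Pa)=\phi(R^{-1}(a))$. Therefore $\phi=\tau\circ E\circ R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
By \eqref{eq:induced}, $Z(\beta,\tau)=\Psi(\tau)(1)\in[1,\infty)$. Put $\phi_\tau:=\Psi(\tau)/Z(\beta,\tau)$. The element $E(t_\nu^*[w]t_\nu)$ is the diagonal coefficient of $[w]$ at $\delta_\nu\otimes i_{s(\nu)}$. By \eqref{eq:fock} it equals $i_{g|_\xi}$ if $\nu=\mu\xi=\lambda(g\cdot\xi)$ for some $\xi$, and it is zero otherwise. Comparing degrees shows that $\mu\xi=\lambda(g\cdot\xi)$ if and only if $\lambda=\mu$ and $g\cdot\xi=\xi$. This proves \eqref{T1}. By Lemma~\ref{lem:cone}, $\tau\mapsto\phi_\tau$ is a continuous bijection of compact Hausdorff spaces, which proves \eqref{T2}.

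For \eqref{T3}, let $c_v\in[1,\infty)$ be the average of $\sum_{\nu\in\Lambda v'}\kappa^{d(\nu)}$ over the vertices $v'$ in the $G$-orbit of $v$. These sums are finite because $\sum_p\kappa^p\|B^p\|<\infty$. The element $c:=\sum_vc_vi_v$ is central, positive and invertible. Since every trace satisfies $\tau(i_{\dom(g)})=\tau(i_{\cod(g)})$, we have $\Psi(\tau)(1)=\tau(c)$. Hence $\tau\mapsto\Psi(\tau(c^{-1}\,\cdot\,))=\phi_{\tau_c}$ is a continuous affine bijection of the tracial states onto the KMS$_\beta$-states.
\end{proof}

\section{The $G$-periodicity group and its central representation}\label{sec:per}

From now on $\Lambda$ is strongly connected, and we work in $\OO(G,\Lambda)$. Following \cite{ABRW}, put
\[
\Per(G,\Lambda):=\left\{p-q\ :\ \begin{array}{@{}l@{}}p,q\in\N^k,\text{ and for some }g\in G\text{ we have}\\ \sigma^p(x)=\sigma^q(g\cdot x)\text{ for all }x\in Z(\dom(g))\end{array}\right\}.
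\]
The graph is \emph{$G$-aperiodic} if this set is $\{0\}$.

A triple $w=(\lambda,g,\mu)$ defines a homeomorphism $x\mapsto w\cdot x$ of $Z(\mu)$ onto $Z(\lambda)$ by $w\cdot(\mu y):=\lambda(g\cdot y)$. The refinement $w\nu$ acts as the restriction of $w$ to $Z(\mu\nu)$. Let $\Fix(w)$ be the closed set $\{x\in Z(\mu):w\cdot x=x\}$. As in \cite{LY}, $w$ is \emph{cycline} if $\Fix(w)=Z(\mu)$.

The operators $\delta_x\mapsto\delta_{\lambda x}$ and $\delta_x\mapsto\delta_{g\cdot x}$ on $\ell^2(\Lambda^\infty)$, taken to be zero when undefined, satisfy the relations for $\OO(G,\Lambda)$. They give a representation $\pi$ in which $\pi([w])\delta_x$ is $\delta_{w\cdot x}$ for $x\in Z(\mu)$, and is zero for other $x$.

\begin{prop}\label{prop:V}
For $n\in\Z^k$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n\in\Per(G,\Lambda)$;
\item there is a cycline triple of degree $n$;
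\item there is $V_n\in\Sigma_n$ with $\pi(V_n)=1$.
\end{enumerate}
The element $V_n$ is unique, $\Per(G,\Lambda)$ is a subgroup of $\Z^k$, and $V$ is a unitary representation of $\Per(G,\Lambda)$ in the centre of $\OO(G,\Lambda)$. Moreover,
\begin{equation}\label{eq:cycline}
[w]=V_{d(w)}t_\mu t_\mu^*\quad\text{for every cycline triple }w=(\lambda,g,\mu).
\end{equation}
\end{prop}

The representation $\pi$ need not be faithful, but the next lemma is an adequate substitute.

\begin{lemma}\label{lem:rigid}
If $a,b\in\Sigma_n$ satisfy $\pi(a)=\pi(b)$ and $\|\pi(a)\|\le1$, then $a=b$.
\end{lemma}

\begin{proof}
By \eqref{eq:refine} we may assume that, in all the triples occurring in $a$ and $b$, the last entry has one fixed degree $q$. The first entries then have degree $q+n$. Fix $\mu\in\Lambda^q$. For $x\in Z(\mu)$, the vector $\pi(a)\delta_x$ is a sum of basis vectors, one for each summand of $a$ with last entry $\mu$. Since $\|\pi(a)\|\le1$, there is at most one such summand. The same holds for $b$, and $b$ has such a summand if and only if $a$ does. If these summands come from $(\lambda,g,\mu)$ and $(\lambda',g',\mu)$, then $\lambda(g\cdot y)=\lambda'(g'\cdot y)$ for all $y\in Z(s(\mu))$. Since $d(\lambda)=d(\lambda')$ we get $\lambda=\lambda'$, and then $g=g'$ by faithfulness.
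\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Suppose that $n=p-q$ and $\sigma^p(x)=\sigma^q(g\cdot x)$ on $Z(\dom(g))$. Choose $\nu\in\dom(g)\Lambda^{p+q}$. Taking $x=\nu y$ shows that
\[
\big((g\cdot\nu)(q,p+q),\ g|_\nu,\ \nu(p,p+q)\big)
\]
is cycline, and its degree is $n$. Conversely, if $(\lambda,g,\mu)$ is cycline, then applying $\sigma^{d(\lambda)+d(\mu)}$ to $\mu y=\lambda(g\cdot y)$ gives $\sigma^{d(\lambda)}(y)=\sigma^{d(\mu)}(g\cdot y)$. So (a) and (b) are equivalent.

If $w=(\lambda,g,\mu)$ is cycline, then $\pi([w])=\pi(t_\mu t_\mu^*)$. For each vertex $v$, strong connectivity gives a path $\eta_v\in\mu\Lambda v$. Then $\sum_vt_{\eta_v}^*[w]t_{\eta_v}$ lies in $\Sigma_{d(w)}$, and $\pi$ sends it to $\sum_v\pi(t_v)=1$. Conversely, if $V_n\in\Sigma_n$ and $\pi(V_n)=1$, then every triple occurring in $V_n$ fixes each point of its domain, and at least one triple occurs. So (b) and (c) are equivalent.

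By (c) and \eqref{eq:graded}, $\Per(G,\Lambda)$ is a group. Lemma~\ref{lem:rigid} gives the uniqueness of $V_n$. It also gives \eqref{eq:cycline} and the identities
\[
V_0=1,\qquad V_mV_n=V_{m+n},\qquad V_n^*=V_{-n},\qquad V_n[w]=[w]V_n,
\]
because in each case the two sides lie in the same set $\Sigma_j$ and $\pi$ sends them to the same contraction.
\end{proof}

We write $\pi_V:C^*(\Per(G,\Lambda))\to\OO(G,\Lambda)$ for the homomorphism induced by $V$. It is convenient to set $V_n:=0$ for $n\notin\Per(G,\Lambda)$.

\begin{remark}\label{rem:theta}
Our $V$ is the representation used in \cite{ABRW}. Indeed, let $n=p-q\in\Per(G,\Lambda)$ and $\lambda\in\Lambda^p$. Refine $V_n$ so that its first entries have a common degree $p'\geq p$. They then exhaust $\Lambda^{p'}$. For $\eta\in\Lambda^{p'-p}r(\lambda)$, the triple with first entry $\eta\lambda$ is cycline, so it has the form $(\eta\lambda,h,\eta\theta)$ with $d(\theta)=q$ and $(\lambda,h,\theta)$ cycline. The path $\theta$ is determined by $Z(\theta)=Z(\lambda)$, and then $h$ is determined by faithfulness. These are the $\theta_{p,q}(\lambda)$ and $h_{p,q}(\lambda)$ of \cite{ABRW}. The sum $\sum_{\lambda\in\Lambda^p}t_\lambda u_{h_{p,q}(\lambda)}t_{\theta_{p,q}(\lambda)}^*$ lies in $\Sigma_n$ and $\pi$ sends it to $1$, so it is $V_n$. Our proofs do not use this description.
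\end{remark}

\section{The Perron--Frobenius measure}

Since $\Lambda$ is strongly connected, there is a finite set $J\subseteq\N^k$ such that $A:=\sum_{p\in J}B^p$ has strictly positive entries. Let $x_\Lambda$ be the strictly positive eigenvector of $A$ with unit $1$-norm. The $B_i$ commute with $A$, and the Perron eigenvalue of $A$ is simple. This has the following consequences \cite[Proposition~3.1]{aHLRS2}:
\begin{enumerate}[label=(PF\arabic*),ref=PF\arabic*]
\item\label{PF1} $\rho(B_i)>0$ and $B_ix_\Lambda=\rho(B_i)x_\Lambda$ for all $i$, and $x_\Lambda$ is the only nonnegative common eigenvector of the $B_i$ with unit $1$-norm;
\item\label{PF2} if $y\in\C^{\Lambda^0}$ and $B_iy=\rho(B_i)y$ for all $i$, then $y\in\C x_\Lambda$.
\end{enumerate}
We write $\rho^n:=\prod_i\rho(B_i)^{n_i}$ for $n\in\Z^k$. By \eqref{PF1} the values
\[
M(Z(\lambda)):=\rho^{-d(\lambda)}x_\Lambda(s(\lambda))>0
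\]
are consistent, so they define a Borel probability measure $M$ on $\Lambda^\infty$.

\begin{lemma}\label{lem:invariant}
The vector $x_\Lambda$ is $G$-invariant: $x_\Lambda(\dom(g))=x_\Lambda(\cod(g))$ for all $g\in G$. Consequently, for each triple $w=(\lambda,g,\mu)$ and Borel set $Y\subseteq Z(\mu)$,
\begin{equation}\label{eq:scale}
M(w\cdot Y)=\rho^{-d(w)}M(Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf 1$ be the vector with all entries $1$. Since $g$ maps $\dom(g)\Lambda^p$ bijectively onto $\cod(g)\Lambda^p$, each vector $B^p\mathbf 1=(|v\Lambda^p|)_v$ is $G$-invariant. Hence so is each $A^l\mathbf 1$. By Perron's theorem, $A^l\mathbf 1/\|A^l\mathbf 1\|_1\to x_\Lambda$, so $x_\Lambda$ is $G$-invariant.

It suffices to check \eqref{eq:scale} for $Y=Z(\mu\nu)$. Then $w\cdot Y=Z(\lambda(g\cdot\nu))$, and $x_\Lambda(s(g\cdot\nu))=x_\Lambda(s(\nu))$ because these two vertices are the codomain and domain of $g|_\nu$.
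\end{proof}

For $k=1$, the invariance of $x_\Lambda$ is \cite[Proposition~8.4]{LRRW2}.

For a triple $w=(\lambda,g,\mu)$ we put $m(w):=M(\Int\Fix(w))$. The interior of $\Fix(w)$ is the increasing union, over $l\in\N$, of the sets $\bigcup\{Z(\mu\nu):d(\nu)=lN,\ w\nu\text{ cycline}\}$. Hence
\begin{equation}\label{eq:m}
m(w)=\rho^{-d(\mu)}\lim_{l\to\infty}\rho^{-lN}\sum_{\substack{\nu\in s(\mu)\Lambda^{lN}\\ w\nu\text{ cycline}}}x_\Lambda(s(\nu)).
\end{equation}
In particular, $m(w)=0$ if $d(w)\notin\Per(G,\Lambda)$. For $g\in G$ we write
\begin{equation}\label{eq:cg}
c_g:=m(\cod(g),g,\dom(g))=\lim_{l\to\infty}\rho^{-lN}\sum_{\substack{\nu\in\dom(g)\Lambda^{lN}\\ g\cdot\nu=\nu,\ g|_\nu=s(\nu)}}x_\Lambda(s(\nu)).
\end{equation}
If $g$ is a unit $v$, then $c_g=x_\Lambda(v)$. Otherwise $c_g$ is the number of the same name in \cite{ABRW}.

\section{A formula for the KMS states of $\OO(G,\Lambda)$}

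If $\phi$ is a KMS$_\beta$-state of $(\OO(G,\Lambda),\alpha^\rr)$, then
\[
\phi(t_v)=\sum_{\lambda\in v\Lambda^{e_i}}\phi(t_\lambda t_\lambda^*)=e^{-\beta r_i}\sum_{v'\in\Lambda^0}B_i(v,v')\phi(t_{v'}),
\]
and \eqref{PF1} forces $e^{\beta r_i}=\rho(B_i)$ for all $i$. So nothing is lost by taking $\beta=1$ and the \emph{preferred dynamics} $\alpha$, for which $r_i=\ln\rho(B_i)$. Condition \eqref{eq:KMS} now reads $\phi([w]a)=\rho^{-d(w)}\phi(a[w])$.

\begin{thm}\label{thm:formula}
Let $(G,\Lambda)$ be a finite-state self-similar groupoid action on a strongly connected finite $k$-graph. Every KMS$_1$-state $\phi$ of $(\OO(G,\Lambda),\alpha)$ satisfies
\[
\phi([w])=m(w)\,\phi(V_{d(w)})\quad\text{for all triples }w.
\]
\end{thm}

\begin{remark}
This is the three-case formula of \cite[Theorem~12.1]{ABRW}. Let $w=(\lambda,g,\mu)$ with $d(w)\in\Per(G,\Lambda)$, and let $(\lambda,h,\theta)$ be the cycline triple of Remark~\ref{rem:theta} with $d(\theta)=d(\mu)$. If $\mu\ne\theta$, then $Z(\mu)\cap Z(\lambda)=\emptyset$ and $m(w)=0$. If $\mu=\theta$, then $w\nu$ is cycline exactly when $g\cdot\nu=h\cdot\nu$ and $g|_\nu=h|_\nu$. So the limit in \eqref{eq:m} is $x_\Lambda(s(\mu))$ if $g=h$, and otherwise it is the number called $c_{d(\lambda),d(\mu),\lambda}(g)$ in \cite{ABRW}.
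\end{remark}

We prove the theorem by applying a maximum principle to the difference of the two sides.

\begin{definition}
A complex function $f$ on the set of triples is \emph{harmonic} if for every $w=(\lambda,g,\mu)$ we have
\begin{enumerate}[label=(H\arabic*),ref=H\arabic*]
\item\label{H1} $f(w)=\sum_{\nu\in s(\mu)\Lambda^p}f(w\nu)$ for all $p\in\N^k$; and
\item\label{H2} $f(\eta\lambda,g,\zeta\mu)=\delta_{\eta,\zeta}\,\rho^{-d(\eta)}f(w)$ for all $\eta\in\Lambda r(\lambda)$ and $\zeta\in\Lambda r(\mu)$ with $d(\eta)=d(\zeta)$.
\end{enumerate}
\end{definition}

The next lemma is the only place where the finite-state condition is used directly.

\begin{lemma}\label{lem:max}
Suppose that $(G,\Lambda)$ is finite-state. If a harmonic function $f$ vanishes on all cycline triples, then $f=0$.
\end{lemma}

\begin{proof}
Fix $n\in\Z^k$ and $g_0\in G$, and let $S$ be the finite set of restrictions of $g_0$, which contains $g_0$. Let $W$ be the set of triples of degree $n$ with middle entry in $S$. It is closed under refinement. For $w=(\lambda,g,\mu)\in W$ put
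\[
\hat f(w):=\frac{|f(w)|}{M(Z(\mu))}.
\]
Factor $\lambda=\eta\lambda'$ and $\mu=\zeta\mu'$ with $d(\eta)=d(\zeta)=d(\lambda)\wedge d(\mu)$. By \eqref{H2}, $\hat f(w)$ is either $0$ or $\hat f(\lambda',g,\mu')$. Since $d(\lambda')=n\vee0$ and $d(\mu')=(-n)\vee0$, there are only finitely many possibilities for $(\lambda',g,\mu')$. So $\hat f$ attains a maximum $K$ on $W$, say at $w=(\lambda,g,\mu)$.

Suppose that $K>0$. For each $p\in\N^k$, \eqref{H1} gives
\[
K\,M(Z(\mu))=|f(w)|\le\sum_{\nu\in s(\mu)\Lambda^p}\hat f(w\nu)\,M(Z(\mu\nu))\le K\,M(Z(\mu)).
\]
Equality holds throughout, so $\hat f(w\nu)=K>0$ for every $\nu\in s(\mu)\Lambda$. By \eqref{H2}, the paths $\lambda(g\cdot\nu)$ and $\mu\nu$ then have the same initial segment of degree $d(\nu)$. Letting $\nu$ run through the initial segments of $y\in Z(s(\mu))$ gives $\lambda(g\cdot y)=\mu y$. Thus $w$ is cycline and $f(w)=0$, a contradiction. So $f$ vanishes on $W$, and $n$ and $g_0$ were arbitrary.
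\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The function $w\mapsto\phi([w])$ satisfies \eqref{H1} by \eqref{eq:refine}. It satisfies \eqref{H2} because
\[
\phi(t_\eta[w]t_\zeta^*)=\rho^{-d(\eta)}\phi([w]t_\zeta^*t_\eta)=\delta_{\eta,\zeta}\,\rho^{-d(\eta)}\phi([w]).
\]
The function $m$ satisfies \eqref{H1} because $\Fix(w\nu)=\Fix(w)\cap Z(\mu\nu)$ and the $Z(\mu\nu)$ are clopen. It satisfies \eqref{H2} because $\Fix(\eta\lambda,g,\zeta\mu)$ is $\eta\Fix(w)$ if $\eta=\zeta$ and is empty otherwise, and $x\mapsto\eta x$ is a homeomorphism onto $Z(\eta)$ that scales $M$ by $\rho^{-d(\eta)}$. Conditions \eqref{H1} and \eqref{H2} only relate triples of equal degree, so
\[
f(w):=\phi([w])-m(w)\phi(V_{d(w)})
\]
is harmonic. By Lemma~\ref{lem:max}, it remains to show that $f$ vanishes on cycline triples.

Let $w=(\lambda,g,\mu)$ be cycline of degree $n$, and define $y\in\C^{\Lambda^0}$ by $y(v):=\phi(V_nt_v)$. Since $V_n$ is central, the KMS condition gives
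\[
\phi(V_nt_\nu t_\nu^*)=\rho^{-d(\nu)}y(s(\nu))\quad\text{for all }\nu\in\Lambda.
\]
Summing over $\nu\in v\Lambda^{e_i}$ shows that $B_iy=\rho(B_i)y$. The entries of $y$ add up to $\phi(V_n)$, so $y=\phi(V_n)x_\Lambda$ by \eqref{PF2}. Now \eqref{eq:cycline} gives
\[
\phi([w])=\phi(V_nt_\mu t_\mu^*)=M(Z(\mu))\phi(V_n)=m(w)\phi(V_n).\qedhere
\]
\end{proof}

\section{Existence of a KMS state of $\OO(G,\Lambda)$}

\begin{prop}\label{prop:exist}
Let $(G,\Lambda)$ be a self-similar groupoid action on a strongly connected finite $k$-graph. Then
\[
\phi_1(a):=\int_{\Lambda^\infty}\big(\pi(a)\delta_x\mid\delta_x\big)\,dM(x)
\]
defines a KMS$_1$-state of $(\OO(G,\Lambda),\alpha)$, and $\phi_1(V_n)=1$ for all $n\in\Per(G,\Lambda)$.
\end{prop}

\begin{proof}
For $a=[w]$ the integrand is the indicator function of $\Fix(w)$. In general it is a uniform limit of linear combinations of such functions, so it is Borel. Hence $\phi_1$ is a state, and $\phi_1(V_n)=1$ because $\pi(V_n)=1$.

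Let $w,w'$ be triples, and let $Y$ and $Y'$ be the fixed-point sets of the partial maps $x\mapsto w\cdot(w'\cdot x)$ and $x\mapsto w'\cdot(w\cdot x)$, respectively. Then $w$ maps $Y'$ onto $Y$, with inverse given by $w'$. By \eqref{eq:scale},
\[
\phi_1([w][w'])=M(Y)=\rho^{-d(w)}M(Y')=\rho^{-d(w)}\phi_1([w'][w]).
\]
The KMS condition follows by linearity and continuity.
\end{proof}

\begin{remark}\label{rem:null}
For a finite-state action, Theorem~\ref{thm:formula} applied to $\phi_1$ gives $M(\Fix(w))=m(w)$ for every triple $w$. So $\Fix(w)$ has null boundary, and it is itself null when $d(w)\notin\Per(G,\Lambda)$. This recovers \cite[Theorem~11.6]{ABRW}.
\end{remark}

\section{Main results for the preferred dynamics}

The first theorem is \cite[Theorem~14.1]{ABRW}. That result has a second case, asserting that there is no KMS$_1$-state when $x_\Lambda$ is not $G$-invariant; this case never occurs.

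\begin{thm}\label{thm:main}
Let $(G,\Lambda)$ be a finite-state self-similar groupoid action on a strongly connected finite $k$-graph, and let $\alpha$ be the preferred dynamics. Then $x_\Lambda$ is $G$-invariant, and $\phi\mapsto\phi\circ\pi_V$ is an affine homeomorphism of the KMS$_1$-states of $(\OO(G,\Lambda),\alpha)$ onto the states of $C^*(\Per(G,\Lambda))$.
\end{thm}

\begin{proof}
Invariance is Lemma~\ref{lem:invariant}. The map is affine and weak$^*$ continuous on a compact convex set, and it is injective by Theorem~\ref{thm:formula}. Each character of $\Per(G,\Lambda)$ extends to $\Z^k$, so it has the form $n\mapsto z^n$ for some $z\in\T^k$. With $\phi_1$ as in Proposition~\ref{prop:exist}, $\phi_1\circ\gamma_z$ is a KMS$_1$-state, and it sends $V_n$ to $z^n$. So the range of the map is a compact convex set containing every pure state of $C^*(\Per(G,\Lambda))$. By the Krein--Milman theorem it is the whole state space.
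\end{proof}

The second theorem is \cite[Theorem~14.2]{ABRW}.

\begin{thm}\label{thm:unique}
Under the hypotheses of Theorem~\ref{thm:main}, there is a KMS$_1$-state $\Phi$ of $(\OO(G,\Lambda),\alpha)$ such that
\[
\Phi(t_\lambda u_gt_\mu^*)=\delta_{\lambda,\mu}\,\rho^{-d(\mu)}c_g
\]
for all triples $(\lambda,g,\mu)$, where $c_g$ is given by \eqref{eq:cg}. It is the only KMS$_1$-state if and only if $\Lambda$ is $G$-aperiodic.
\end{thm}

\begin{proof}
Let $\Phi$ correspond to the canonical trace of $C^*(\Per(G,\Lambda))$, so that $\Phi(V_n)=\delta_{n,0}$. By Theorem~\ref{thm:formula}, $\Phi([w])$ is $m(w)$ if $d(w)=0$ and is zero otherwise. When $d(\lambda)=d(\mu)$, \eqref{H2} gives $m(\lambda,g,\mu)=\delta_{\lambda,\mu}\rho^{-d(\mu)}c_g$. Finally, $C^*(\Per(G,\Lambda))$ has exactly one state if and only if $\Per(G,\Lambda)=\{0\}$.
\end{proof}

\section{An example with periodicity}

The relations \eqref{H1} and \eqref{H2} also give a way to compute the states. Let $G$ be the Grigorchuk group, acting on words in $\{0,1\}$. Its generator $\mathsf a$ changes the first letter and has trivial restrictions. The generators $\mathsf b,\mathsf c,\mathsf d$ fix the first letter, and their restrictions to $0$ and $1$ are $(\mathsf a,\mathsf c)$, $(\mathsf a,\mathsf d)$ and $(1,\mathsf b)$, respectively.

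Let $\Lambda$ be the one-vertex $2$-graph of pairs $(\xi,p)$, where $p\in\N^2$ and $\xi$ is a word of length $p_1+p_2$, with $d(\xi,p)=p$ and $(\xi,p)(\xi',q)=(\xi\xi',p+q)$. Letting $G$ act on the first coordinate gives a finite-state self-similar action, which is not pseudo free. Here $\Lambda^\infty=\{0,1\}^\N$ and $\rho^n=2^{n_1+n_2}$. By \eqref{eq:scale}, every cycline triple has $\rho^{d(w)}=1$. The triple $((0,e_1),1,(0,e_2))$ is cycline, so $\Per(G,\Lambda)=\Z(1,-1)$. By Theorem~\ref{thm:main}, the extreme KMS$_1$-states $\phi_z$ are parametrised by $z=\phi_z(V_{(1,-1)})\in\T$.

Applying \eqref{H1} and \eqref{H2} to $m$ with $p=e_1$ gives
\[
c_{\mathsf a}=0,\qquad c_{\mathsf b}=\tfrac12c_{\mathsf c},\qquad c_{\mathsf c}=\tfrac12c_{\mathsf d},\qquad c_{\mathsf d}=\tfrac12(1+c_{\mathsf b}).
\]
Hence $(c_{\mathsf b},c_{\mathsf c},c_{\mathsf d})=(\frac17,\frac27,\frac47)$, the values found in rank one in \cite{LRRW1}. Theorem~\ref{thm:formula} now gives, for instance, $\phi_z(t_{(0,e_1)}u_{\mathsf b}t_{(0,e_2)}^*)=z/14$.

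\begin{thebibliography}{99}

\bibitem{ABRW} Z.~Afsar, N.~Brownlowe, J.~Ramagge and M.~F.~Whittaker, \emph{$C^*$-algebras of self-similar actions of groupoids on higher-rank graphs and their equilibrium states}, J. Operator Theory \textbf{95} (2026), 371--435; arXiv:1910.02472.

\bibitem{ALN} Z.~Afsar, N.~S.~Larsen and S.~Neshveyev, \emph{KMS states on Nica--Toeplitz $C^*$-algebras}, Comm. Math. Phys. \textbf{378} (2020), 1875--1929.

\bibitem{Chr} J.~Christensen, \emph{Symmetries of the KMS simplex}, Comm. Math. Phys. \textbf{364} (2018), 357--383.

\bibitem{CS} J.~Claramunt and A.~Sims, \emph{Preferred traces on $C^*$-algebras of self-similar groupoids arising as fixed points}, J. Math. Anal. Appl. \textbf{466} (2018), 806--818.

\bibitem{DS} P.~G.~Doyle and J.~L.~Snell, \emph{Random walks and electric networks}, Carus Math. Monographs 22, Mathematical Association of America, 1984.

\bibitem{EP} R.~Exel and E.~Pardo, \emph{Self-similar graphs, a unified treatment of Katsura and Nekrashevych $C^*$-algebras}, Adv. Math. \textbf{306} (2017), 1046--1129.

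\bibitem{F} N.~J.~Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Gr} R.~I.~Grigorchuk, \emph{On Burnside's problem on periodic groups}, Funct. Anal. Appl. \textbf{14} (1980), 41--43.

\bibitem{aHLRS1} A.~an~Huef, M.~Laca, I.~Raeburn and A.~Sims, \emph{KMS states on $C^*$-algebras associated to higher-rank graphs}, J. Funct. Anal. \textbf{266} (2014), 265--283.

\bibitem{aHLRS2} A.~an~Huef, M.~Laca, I.~Raeburn and A.~Sims, \emph{KMS states on the $C^*$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal. \textbf{268} (2015), 1840--1875.

\bibitem{Kak} E.~T.~A.~Kakariadis, \emph{Equilibrium states and entropy theory for Nica--Pimsner algebras}, Adv. Math. \textbf{362} (2020), 106940.

\bibitem{KP} A.~Kumjian and D.~Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

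\bibitem{LN} M.~Laca and S.~Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{LRRW1} M.~Laca, I.~Raeburn, J.~Ramagge and M.~F.~Whittaker, \emph{Equilibrium states on the Cuntz--Pimsner algebras of self-similar actions}, J. Funct. Anal. \textbf{266} (2014), 6619--6661.

\bibitem{LRRW2} M.~Laca, I.~Raeburn, J.~Ramagge and M.~F.~Whittaker, \emph{Equilibrium states on operator algebras associated to self-similar actions of groupoids on graphs}, Adv. Math. \textbf{331} (2018), 268--325.

\bibitem{LY} H.~Li and D.~Yang, \emph{KMS states of self-similar $k$-graph $C^*$-algebras}, J. Funct. Anal. \textbf{276} (2019), 3795--3831.

\bibitem{MS} A.~Miller and E.~Scarparo, \emph{Invariant measures and traces on groupoid $C^*$-algebras}, preprint, 2026, arXiv:2603.04020.

\bibitem{Nek} V.~Nekrashevych, \emph{$C^*$-algebras and self-similar groups}, J. Reine Angew. Math. \textbf{630} (2009), 59--123.

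\bibitem{N} S.~Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013), 513--530.

\bibitem{NS} S.~Neshveyev and N.~Stammeier, \emph{The groupoid approach to equilibrium states on right LCM semigroup $C^*$-algebras}, J. Lond. Math. Soc. \textbf{105} (2022), 220--250.

\bibitem{Ren} J.~Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{Y} K.~Yoshida, \emph{A von Neumann algebraic approach to self-similar group actions}, arXiv:1905.03986.

\end{thebibliography}

\end{document}
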